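\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{lemma1}{}[section]
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{proposition}{\begin{lemma1}{\bf Proposition.}}{\end{lemma1}}
\newenvironment{corollary}{\begin{lemma1}{\bf Corollary.}}{\end{lemma1}}
\newenvironment{remark}{\begin{lemma1}{\bf Remark.}\rm}{\end{lemma1}}
\newenvironment{definition}{\begin{lemma1}{\bf Definition.}}{\end{lemma1}}
\newenvironment{setup}{\begin{lemma1}{\bf Setup.}\rm}{\end{lemma1}}
\renewcommand{\labelenumi}{{\rm \alph{enumi})}}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}

\title{Twisted cotangent sheaves and a vanishing theorem along the leaves}
\author{Claude}
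\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 14F17, 14J40, 32M25}
\keywords{cotangent sheaf, foliations, Kawamata-Viehweg vanishing}

\begin{document}

\begin{abstract}
H\"oring proved that $\Omega_X \otimes A$ is generically nef for every normal polarised variety $(X,A)$ other than a linear projective space, and he described the pairs for which it fails to be generically ample. We deduce his theorem from Kawamata-Viehweg vanishing and the Hodge index inequality. The proof does not use the minimal model program, weak positivity, rational connectedness of leaves or positivity of Schur classes.
\end{abstract}

\maketitle

\section{Introduction}

Consider an ample Cartier divisor $A$ on a normal complex projective variety $X$ of dimension $n \geq 1$. Since the work of Kobayashi and Ochiai \cite{KO73} one knows that $K_X$ is most negative, compared with $A$, on projective spaces and quadrics. H\"oring \cite[Thm.1.1]{Hor14} found the corresponding statement for the whole cotangent sheaf. The purpose of this note is to give a simpler proof of it.

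\begin{theorem} \label{theoremmain} {\rm (H\"oring)}
Unless $(X, \sO_X(A)) \simeq (\PP^n, \sO_{\PP^n}(1))$, the sheaf $\Omega_X \otimes A$ is generically nef with respect to $A$. It is even generically ample with respect to $A$, except possibly in the following cases:
\begin{enumerate}
\item there is a birational morphism $\mu: \PP(V) \to X$ with $\mu^* \sO_X(A) \simeq \sO_{\PP(V)}(1)$, where $V$ is a vector bundle on a normal projective variety $Y$ with $\dim Y \leq n-1$;
\item $X$ is a possibly singular quadric in $\PP^{n+1}$, and $A$ is its hyperplane class.
\end{enumerate}
\end{theorem}

His main application \cite[Cor.1.2]{Hor14} is a Kobayashi-Ochiai bound for distributions:

\begin{corollary}
If $\sF \subsetneq T_X$ is a saturated subsheaf of rank $r>0$ whose determinant is $\Q$-Cartier and numerically equivalent to $iA$, then $i \leq r$.
\end{corollary}

This is immediate when $\Omega_X \otimes A$ is generically nef. On $\PP^n$ the sheaf $\sF$ defines a non-zero section of $\Omega^{n-r}_{\PP^n}(n+1-i)$, and Bott's formula gives the bound.

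The proof of Theorem \ref{theoremmain} in \cite{Hor14} studies the maximal destabilising subsheaf $\sF \subset T_X$. When $\Omega_X \otimes A$ is not generically ample, this is a foliation with rationally connected leaves \cite{BM16, KST07}. Weak positivity of direct images controls the adjoint divisors on the leaves \cite[Thm.3.1]{Hor12}. The minimal model program \cite{BCHM10} and adjunction theory then leave four possibilities: linear spaces, quadrics, scrolls and cones. Families of quadrics are excluded with the help of canonical modifications, and generic nefness comes from the positivity of a Schur class. We know of no other proof. The variant for movable classes due to Araujo and Druel \cite{AD19} relies on the same classification.

We keep the foliation $\sF$, but we show directly that its leaves are linear as soon as $r := \rk \sF<n$. The leaves through a general curve $C$ form a fibration $Z \to C$ with a section whose normal bundle is $N=\sF|_C$. The leading Taylor coefficient of a local section of $K_Z+jA$ along this curve lies in
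$$
K_C \otimes \big(S^k N \otimes \det N \otimes \sO_C(-jA)\big)^*.
$$
The bundle $S^k N \otimes \det N$ is exactly the one in Griffiths' vanishing theorem, and by Serre duality that theorem forces the coefficient to vanish for $1 \leq j \leq r$ (Lemma \ref{lemmakey}). The Hilbert polynomial of a leaf then has $r$ known roots, which identifies the leaf as $\PP^r$. The closest earlier result is \cite[Thm.3.1]{Hor12}, where the same vanishing is proved if $\sF \otimes A^*$ has positive slope. Our argument also covers slope zero, so quadric, scroll and cone leaves never have to be discussed. Finally, the Hodge index inequality replaces the Schur class (Lemma \ref{lemmainequality}).

The other lemmas (\ref{lemmadegree}, \ref{lemmahilbert}, \ref{lemmabundle} and \ref{lemmagraph}) are known, and we indicate their origin as we go. We prove them as well, so that no classification result is taken for granted.

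\section{Notation and basic lemmas} \label{sectionnotation}

Varieties are complex, irreducible and reduced. We write $\PP(V)$ for the space of rank one quotients of $V$. A \emph{linear space} is a pair isomorphic to $(\PP^r, \sO_{\PP^r}(1))$.

\begin{definition}
A MR-general curve $C \subset X$ is the intersection of $n-1$ general members of linear systems $|m_j A|$ with $m_j \gg 0$. A sheaf is generically nef (resp.\ generically ample) with respect to $A$ if it is a nef (resp.\ ample) vector bundle on such a curve.
\end{definition}

The curve $C$ is smooth and avoids any given closed subset of codimension two. The Harder-Narasimhan filtration of $T_X$ with respect to $A$ restricts to that of $T_X|_C$ \cite{MR82, Fle84}. On a curve, tensor products of semistable bundles are semistable, and a bundle is nef (resp.\ ample) if and only if its Harder-Narasimhan slopes are non-negative (resp.\ positive) \cite[Ch.6.4]{Laz04}.

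The \emph{Kawamata-Viehweg theorem} \cite[Thm.4.3.1]{Laz04} states that $H^i(Z, K_Z+M)=0$ for $i>0$ if $M$ is a nef and big divisor on a projective manifold $Z$. It implies \emph{Griffiths' vanishing theorem} in the following form (cf.\ \cite[Ch.7.3]{Laz04}): if moreover $G$ is a nef vector bundle on $Z$, then
\begin{equation} \label{eqngriffiths}
H^1(Z, \sO_Z(K_Z+M) \otimes S^k G \otimes \det G)=0 \qquad \forall \ k \geq 0.
\end{equation}
Indeed, let $\xi$ be the tautological class on $\pi: \PP(G) \to Z$. The group above is $H^1(\PP(G), K_{\PP(G)}+(k+\rk G)\xi+\pi^* M)$, and $(k+\rk G)\xi+\pi^* M$ is nef and big.

The \emph{Hodge index inequality}, in the form of Khovanskii and Teissier \cite[Ex.1.6.4]{Laz04}, states that for nef classes $\alpha, \beta$ on a projective variety of dimension $n$ the numbers $a_i=\alpha^i \cdot \beta^{n-i}$ satisfy $a_i^2 \geq a_{i-1} a_{i+1}$.

The first lemma goes back to \cite{KO73}.

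\begin{lemma} \label{lemmadegree}
Let $A$ be an ample Cartier divisor on a projective variety $F$ of dimension $r \geq 1$, not necessarily normal. Assume that $d:=A^r \leq 2$ and $h^0(F,A) \geq r+d$. Then $|A|$ maps $F$ isomorphically onto $\PP^r$ if $d=1$, and onto a quadric in $\PP^{r+1}$ if $d=2$.
\end{lemma}

\begin{proof}
Let $F' \subset F \times \PP^s$ be the graph of the rational map given by $|A|$, and let $B \subset \PP^s$ be its image, of dimension $k$. On $F'$ we have $A \sim M+E$, where $M$ is the hyperplane class of $\PP^s$ and $E$ is the effective Cartier divisor defined by the base ideal. Since $A$ and $M$ are nef and $B$ is non-degenerate,
$$
d = A^r \geq A^{r-1} \cdot M \geq \dots \geq A^{r-k} \cdot M^k \geq \deg B \geq s-k+1 \geq d+r-k.
$$
So $k=r$ and equality holds throughout. Hence $E \cdot (A+M)^{r-1}=0$, and $E=0$ because $A+M$ is ample on $F'$. Thus $F \to B$ is a finite birational morphism onto a variety of degree $d$ in $\PP^{r+d-1}$. As $\PP^r$ and irreducible quadrics are normal, it is an isomorphism.
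\end{proof}

Next comes the classical computation of a Hilbert polynomial from its roots. For singular varieties it is due to Fujita, cf.\ \cite[Thm.2.2]{Fuj89}.

\begin{lemma} \label{lemmahilbert}
Let $A$ be an ample Cartier divisor on a normal projective variety $F$ of dimension $r \geq 1$. For a desingularisation $\sigma: \tilde F \to F$ and $j \geq 1$ put $P(j):=h^0(\tilde F, K_{\tilde F}+j \sigma^* A)$. Assume that $P(j)=0$ for $1 \leq j<r$.
\begin{enumerate}
\item If $P(r)=0$, then $(F,A)$ is a linear space.
\item If $P(r) \neq 0$ and $K_F+rA \sim 0$, then $(F,A)$ is a quadric with its hyperplane class.
\end{enumerate}
\end{lemma}

\begin{proof}
Pushing sections forward gives $P(j) \leq h^0(F, K_F+jA)$, where $K_F$ is the canonical Weil divisor. Put $d:=A^r$. By Kawamata-Viehweg and Riemann-Roch, $P$ is a polynomial with leading terms $\frac{d}{r!}t^r+\frac{K_F \cdot A^{r-1}}{2(r-1)!}t^{r-1}$. Calling $\rho$ its remaining root and computing the sum of the roots, we get
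$$
P(t)=\frac{d}{r!}(t-\rho)\prod_{j=1}^{r-1}(t-j), \qquad -K_F \cdot A^{r-1}=\Big(r-1+\frac{2\rho}{r}\Big)d.
$$
In case a) we have $\rho=r$. Then $K_F+(r+1)A$ has degree zero, and it has a non-zero section since $P(r+1)=d$. So it is linearly trivial. This gives $d \leq h^0(F, \sO_F)=1$ and $h^0(F,A) \geq P(r+2)=r+1$.

In case b) we have $\rho=r/2$ and $1=P(r)=d/2$, so $h^0(F,A) \geq P(r+1)=r+2$. In both cases Lemma \ref{lemmadegree} applies.
\end{proof}

The last lemma is \cite[Prop.4.10]{AD14}, which is also used in \cite{Hor14}. Here is a direct proof by means of jets.

\begin{lemma} \label{lemmabundle}
Let $\varphi: X' \to Y$ be a surjective morphism of normal projective varieties, all of whose fibres have dimension $r \geq 1$. Let $L$ be a $\varphi$-ample line bundle that makes the general fibre a linear space. Then $V:=\varphi_* L$ is locally free and $(X',L) \simeq (\PP(V), \sO_{\PP(V)}(1))$.
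\end{lemma}

\begin{proof}
For $y \in Y$ let $F_y$ be the fibre with its reduced structure.

{\em Step 1. Every $F_y$ is irreducible of degree one, and $\varphi$ is smooth at its general point.}
Over a small affine neighbourhood $U$ of $y$, a general choice of $r+1$ sections of $L^{m}$, $m \gg 0$, defines a finite morphism $g: \varphi^{-1}(U) \to \PP^r \times U$. On the general fibre one sees that $\deg g=m^r$. Since $\PP^r \times U$ is normal, each of its points has at most $m^r$ preimages, and $g$ is \'etale over the points that have exactly $m^r$ (cf.\ \cite[Ch.II, 6.3]{Sha13}). But a general point of $\PP^r \times \{y\}$ has $m^r (L^r \cdot F_y)$ preimages. The claim follows.

{\em Step 2. Fibres in codimension one.}
Call $y$ good if $\varphi$ is flat along $F_y$ and the scheme-theoretic fibre is a linear space. We claim that the general point $y$ of any prime divisor $D \subset Y$ is good. Near $y$ the variety $Y$ is smooth and $\varphi$ is flat. The Cartier divisor $\varphi^* D$ is generically reduced by Step 1, hence reduced since $X'$ is normal. So its general fibre is reduced, i.e.\ equal to $F_y$. Semicontinuity gives $h^0(F_y, L) \geq r+1$, and Lemma \ref{lemmadegree} proves the claim.

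{\em Step 3. Conclusion.}
On the open set $X^\circ \subset X'$ where $\varphi$ is smooth, the $1$-jets of sections of $L$ along the fibres form a vector bundle $J$ of rank $r+1$. Consider the evaluation map $e: \varphi^* V|_{X^\circ} \to J$. It is an isomorphism over the good points, by cohomology and base change and because a linear form on $\PP^r$ is determined by its $1$-jet at any point. So $e$ is an isomorphism in codimension one. Its source is reflexive, since $\varphi$ is equidimensional and $\varphi|_{X^\circ}$ is flat \cite[Cor.1.7, Prop.1.8]{Har80}. Hence $e$ is an isomorphism.

As $X^\circ$ meets every fibre, it follows that for every $y$ the space $V \otimes k(y)$ has dimension $r+1$ and injects into $H^0(F_y, L)$. Thus $V$ is locally free, and by Lemma \ref{lemmadegree} the sections in $V \otimes k(y)$ define an isomorphism $F_y \to \PP^r$. We obtain a bijective morphism $X' \to \PP(V)$ that pulls back $\sO_{\PP(V)}(1)$ to $L$. It is an isomorphism since $\PP(V)$ is normal.
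\end{proof}

\section{The twisted cotangent sheaf} \label{sectiontwisted}

Our starting point is the same as in \cite{Hor12, Hor14}, and goes back to Miyaoka \cite{Miy87}.

\begin{setup} \label{setup}
Let $\sF \subset T_X$ be the first term of the Harder-Narasimhan filtration with respect to $A$, and let $r$ be its rank. For a MR-general curve $C$ put
$$
G := (\sF \otimes A^*)|_C.
$$
This is the semistable piece of maximal slope of $(T_X \otimes A^*)|_C$. Hence $\Omega_X \otimes A$ is generically nef if and only if $\deg G \leq 0$, and generically ample if and only if $\deg G<0$.

{\em In this section we assume that $\deg G \geq 0$ and $r<n$.}

Then $G$ is nef and $\sF|_C$ has slope $\lambda>0$. The Lie bracket induces an $\sO_X$-linear map $\sF \otimes \sF \to T_X/\sF$. On $C$ its source is semistable of slope $2\lambda$, while all the slopes of its target are less than $\lambda$. So the map vanishes on $C$. The curves $C$ cover a dense open subset of $X$, hence the map is zero and $\sF$ is a foliation. Along $C$ the variety $X$ is smooth and $\sF$ is a subbundle of $T_X$. Since $r<n$, the curve $C$ is not tangent to $\sF$ at its general point.
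\end{setup}

The following construction is due to Bogomolov-McQuillan \cite{BM16} and Bost \cite{Bos01}. The dimension count goes back to Hartshorne, cf.\ \cite[Sect.4]{KST07}.

\begin{lemma} \label{lemmagraph}
Under the assumptions of Setup \ref{setup}, the leaf through any point of $C$ is algebraic. Moreover there are a projective manifold $Z$ of dimension $r+1$ and morphisms $p: Z \to C$ and $q: Z \to X$ such that:
\begin{enumerate}
\item $p$ has a section $\Gamma$ with normal bundle $N \simeq \sF|_C$, and $q|_\Gamma$ is the inclusion of $C$;
\item for general $c \in C$, the fibre $Z_c$ is irreducible and $q$ maps it birationally onto the closure of the leaf through $c$;
\item $q^* A$ is nef and big.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma \subset C \times X$ be the graph of the inclusion. Near a point of $C$ the foliation is given by a holomorphic submersion $f$. The sets $\{(c,x) \mid f(x)=f(c)\}$ glue, near $\Gamma$, to a connected complex submanifold $\Lambda$ of dimension $r+1$. The normal bundle of $\Gamma$ in $\Lambda$ is $N \simeq \sF|_C = G \otimes A$. Let $Z_0 \subset C \times X$ be the Zariski closure of $\Lambda$; it is irreducible.

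We claim that $\dim Z_0=r+1$. Let $H$ be an ample divisor on $Z_0$ and put $h:=H \cdot \Gamma$. A section of $mH$ is determined by its Taylor series along $\Gamma$ in $\Lambda$, so
$$
h^0(Z_0, mH) \leq \sum_{k \geq 0} h^0(C, S^k G^* \otimes \sO_C(mH-kA)).
$$
Since $S^k G$ is nef, a non-zero section of the $k$-th bundle has at most $mh-k$ zeros. So the $k$-th term vanishes for $k>mh$, and it is always at most $(mh+1) \rk S^k G$. Hence the sum is at most $(mh+1)\binom{mh+r}{r}=O(m^{r+1})$, which proves the claim. In particular the fibres of $Z_0 \to C$ have dimension $r$, so the leaves meeting $C$ are algebraic.

The inclusion of $\Lambda$ lifts to the normalisation of $Z_0$. The lift is an injective holomorphic map between normal spaces of the same dimension, hence an open embedding. Let $Z$ be a desingularisation of the normalisation that does not modify the smooth locus, and let $p,q$ be the projections. Then $\Lambda$ is an analytic open subset of $Z$, which gives a). The fibres of $p$ are connected because $p$ has a section, and b) follows. At $(c,c) \in \Lambda$ the image of $dq$ is $T_{C,c}+\sF_c$, which has dimension $r+1$ for general $c$. So $q$ is generically finite onto its image, which gives c).
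\end{proof}

We come to the central step.

\begin{lemma} \label{lemmakey}
For general $c \in C$ and $1 \leq j \leq r$ we have $H^0(Z_c, K_{Z_c}+j q^* A)=0$.
\end{lemma}

\begin{proof}
Otherwise $\sE:=p_* \sO_Z(K_Z+j q^* A)$ is non-zero. Let $k \geq 0$ be the smallest vanishing order along $\Gamma$ of a local section of $\sE$. By adjunction $K_Z|_\Gamma \simeq K_C \otimes \det N^*$, so taking the term of order $k$ along $\Gamma$ defines a non-zero $\sO_C$-linear map
$$
\sE \to K_C \otimes W^*, \qquad W:=S^k N \otimes \det N \otimes \sO_C(-jA).
$$
By Serre duality $H^1(C, \sE \otimes W) \neq 0$. By the Leray spectral sequence this group injects into
$$
H^1(Z, \sO_Z(K_Z+j q^* A) \otimes p^* W).
$$
On the other hand $N \simeq G \otimes A$, so
$$
W \simeq S^k G \otimes \det G \otimes \sO_C((k+r-j)A).
$$
The bundle $p^* G$ is nef. The divisor $M:=j q^* A+(k+r-j) p^*(A|_C)$ is nef and big, because $1 \leq j \leq r$. This contradicts \eqref{eqngriffiths}.
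\end{proof}

\begin{proposition} \label{propositionbundle}
Under the assumptions of Setup \ref{setup}, there are a normal projective variety $Y$ of dimension $n-r$, a vector bundle $V$ of rank $r+1$ on $Y$ and a birational morphism $\mu: \PP(V) \to X$ such that $\mu^* \sO_X(A) \simeq \sO_{\PP(V)}(1)$. Over a dense open subset of $X$, the morphism $\mu$ identifies $T_{\PP(V)/Y}$ with $\sF$.
\end{proposition}

\begin{proof}
The curves $C$ cover a dense open subset of $X$, so the general leaf is algebraic by Lemma \ref{lemmagraph}. We form the usual family of leaves (cf.\ \cite[Lemma 3.9]{AD14}). The closures of the general leaves are the general points of a subvariety of the Chow variety of $X$. Normalising this subvariety and its universal cycle gives a morphism $\varphi: X' \to Y$ with $r$-dimensional fibres and a birational morphism $\mu: X' \to X$. Since $\mu$ is finite on the fibres of $\varphi$, the line bundle $L:=\mu^* \sO_X(A)$ is $\varphi$-ample.

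Choose a dense open set $Y_0 \subset Y$ over which the fibres $F$ are normalisations of closures of leaves, and over which $L^r \cdot F$ and $h^0(F,L)$ are constant. For a general point $c$ of a MR-general curve, $Z_c$ is a desingularisation of one of these fibres. By Lemma \ref{lemmakey} and Lemma \ref{lemmahilbert},a) that fibre is a linear space. By Lemma \ref{lemmadegree} so are all the fibres over $Y_0$, and Lemma \ref{lemmabundle} completes the proof.
\end{proof}

\section{Proof of the main theorem}

It remains to compute the sign of $\deg G$ on a projective bundle. The inequality we need is that of \cite[Lemma 4.2]{Hor14}, where it is obtained from the Littlewood-Richardson rule and the Fulton-Lazarsfeld theorem.

\begin{lemma} \label{lemmainequality}
Let $V$ be a nef vector bundle of rank $r+1$ on a projective variety $Y$ of dimension $m \geq 1$. On $\varphi: \PP(V) \to Y$ let $\zeta$ be the tautological class, and put $H:=\varphi^* c_1(V)$ and $n:=m+r$. Then $\zeta^n \leq H \cdot \zeta^{n-1}$.
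\end{lemma}

\begin{proof}
Twist $V$ by a small ample $\Q$-divisor $D$ on $Y$, that is, replace $\zeta$ by $\zeta+\varphi^* D$ and $c_1(V)$ by $c_1(V)+(r+1)D$. This preserves the relations $\varphi_* \zeta^r=[Y]$ and $\varphi_* \zeta^{r+1}=c_1(V)$. By continuity we may therefore assume that $\zeta$ and $c_1(V)$ are ample. The numbers $a_i:=H^i \cdot \zeta^{n-i}$ are then positive for $0 \leq i \leq m$, and the two relations give $a_m=c_1(V)^m=a_{m-1}$. By the Hodge index inequality
\[
\frac{a_1}{a_0} \geq \dots \geq \frac{a_m}{a_{m-1}}=1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
Define $\sF$, $r$ and $G$ as in Setup \ref{setup}. If $\deg G<0$, then $\Omega_X \otimes A$ is generically ample and there is nothing to prove. So assume that $\deg G \geq 0$. We must show that a) or b) holds, and that $\deg G=0$ unless $(X,A)$ is a linear space.

{\em Case 1. $r=n$.} Here $(K_X+nA) \cdot C=-\deg G \leq 0$. Hence $K_X+jA$ has no non-zero section for $j<n$, and if it has one for $j=n$, then $K_X+nA \sim 0$. Sections on a desingularisation push forward to $X$, so Lemma \ref{lemmahilbert} applies. Either $(X,A)$ is a linear space, which is case a) with $Y$ a point, or we are in case b) and $\deg G=0$.

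{\em Case 2. $r<n$.} Proposition \ref{propositionbundle} shows that a) holds with $\dim Y \geq 1$. The bundle $V$ is nef because $\zeta=\mu^* A$. Since $X$ is normal, $\mu$ is an isomorphism over an open set whose complement has codimension at least two, and this set contains $C$. There the saturated subsheaves $T_{\PP(V)/Y}$ and $\sF$ of the tangent sheaf agree generically, so they are equal. By the Euler sequence $c_1(T_{\PP(V)/Y})=(r+1)\zeta-H$. Therefore $\deg G$ is a positive multiple of $(\zeta-H) \cdot \zeta^{n-1}$. By Lemma \ref{lemmainequality} this number is at most zero, so $\deg G=0$.
\end{proof}

\begin{remark}
The fact that $C$ is cut out by multiples of $A$ was used only to apply Lemma \ref{lemmainequality}. The proof of the statement on generic ampleness therefore works for MR-general curves cut out by arbitrary ample divisors, and we recover \cite[Thm.4.1]{Hor14} as well.
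\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[AD14]{AD14}
C.~Araujo and S.~Druel.
On codimension 1 del Pezzo foliations on varieties with mild singularities.
{\em Math. Ann.} 360 (2014), 769--798.

\bibitem[AD19]{AD19}
C.~Araujo and S.~Druel.
Characterization of generic projective space bundles and algebraicity of foliations.
{\em Comment. Math. Helv.} 94 (2019), 833--853.

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan.
Existence of minimal models for varieties of log general type.
{\em J. Amer. Math. Soc.} 23 (2010), 405--468.

\bibitem[BM16]{BM16}
F.~Bogomolov and M.~McQuillan.
Rational curves on foliated varieties.
In {\em Foliation theory in algebraic geometry}, Springer, 2016, 21--51 (IH\'ES preprint, 2001).

\bibitem[Bos01]{Bos01}
J.-B. Bost.
Algebraic leaves of algebraic foliations over number fields.
{\em Publ. Math. IH\'ES} 93 (2001), 161--221.

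\bibitem[Fle84]{Fle84}
H.~Flenner.
Restrictions of semistable bundles on projective varieties.
{\em Comment. Math. Helv.} 59 (1984), 635--650.

\bibitem[Fuj89]{Fuj89}
T.~Fujita.
Remarks on quasi-polarized varieties.
{\em Nagoya Math. J.} 115 (1989), 105--123.

\bibitem[Har80]{Har80}
R.~Hartshorne.
Stable reflexive sheaves.
{\em Math. Ann.} 254 (1980), 121--176.

\bibitem[H\"or12]{Hor12}
A.~H\"oring.
On a conjecture of Beltrametti and Sommese.
{\em J. Algebraic Geom.} 21 (2012), 721--751.

\bibitem[H\"or14]{Hor14}
A.~H\"oring.
Twisted cotangent sheaves and a Kobayashi-Ochiai theorem for foliations.
{\em Ann. Inst. Fourier} 64 (2014), 2465--2480. Numbering as in arXiv:1307.3449 (July 2013).

\bibitem[KST07]{KST07}
S.~Kebekus, L.~Sol\'a Conde and M.~Toma.
Rationally connected foliations after Bogomolov and McQuillan.
{\em J. Algebraic Geom.} 16 (2007), 65--81.

\bibitem[KO73]{KO73}
S.~Kobayashi and T.~Ochiai.
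Characterizations of complex projective spaces and hyperquadrics.
{\em J. Math. Kyoto Univ.} 13 (1973), 31--47.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld.
{\em Positivity in algebraic geometry I, II}.
Springer, 2004.

\bibitem[MR82]{MR82}
V.~B. Mehta and A.~Ramanathan.
Semistable sheaves on projective varieties and their restriction to curves.
{\em Math. Ann.} 258 (1982), 213--224.

\bibitem[Miy87]{Miy87}
Y.~Miyaoka.
Deformations of a morphism along a foliation and applications.
In {\em Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987, 245--268.

\bibitem[Sha13]{Sha13}
I.~R. Shafarevich.
{\em Basic algebraic geometry 1}.
Third edition, Springer, 2013.

\end{thebibliography}

\end{document}
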